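\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\calH}{\mathcal H}
\newcommand{\calP}{\mathcal P}
\newcommand{\bfC}{\mathbf C}
\newcommand{\s}{\sigma}

\begin{document}

\title[$R$-groups for non-connected groups]
{A short proof of the $R$-group theorem for non-connected reductive
$p$-adic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a reductive $p$-adic group with abelian component group.
Goldberg and Herb proved that a representation of $G$ induced from a
discrete series representation of a cuspidal parabolic subgroup has a
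commuting algebra with a basis of standard intertwining operators, indexed
by an $R$-group. We deduce this directly from the connected case by
Frobenius reciprocity. The proof needs no Bruhat theory on $G$, no
characters of $G/G^0$, and no separate computation of the dimension of the
algebra. It is valid for every component group.
\end{abstract}

\maketitle

\section{Introduction}

The tempered representations of a reductive $p$-adic group are found by
decomposing representations induced from the discrete series. For connected
groups, the work of Harish-Chandra and Silberger shows that the
decomposition is governed by the Knapp--Stein $R$-group
\cite{A2,S1,S2}. Goldberg \cite{G} extended this theory to groups whose
identity component has prime index, and Goldberg and Herb \cite{GH} treated
all groups with abelian component group. The Langlands classification in the
abelian setting was obtained later by Ban and Jantzen \cite{BJ}. Here we
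give a short proof of the main theorem of \cite{GH}.

Throughout, $F$ is a nonarchimedean local field of characteristic zero, and
$G$ is the group of $F$-points of a possibly non-connected reductive group
over $F$. We write $G^0$ for the $F$-points of the identity component. The
finite group $G/G^0$ is arbitrary.

Let $P^0=M^0N$ be a parabolic subgroup of $G^0$, and let $A$ be the split
component of $M^0$. Put $M=C_G(A)$. Then $P=MN$ is the \emph{cuspidal}
parabolic subgroup of $G$ lying over $P^0$, in the terminology of
\cite{GH}. Let $\s$ be a discrete series representation of $M$, and let
$\s_0$ be an irreducible constituent of its restriction to $M^0$. Denote by
$\Phi^+$ the reduced roots of $A$ in $N$, and by $\Phi_1$ the reduced roots
whose rank one Plancherel measure vanishes at $\s_0$. Let $W(\Phi_1)$ be the
Weyl group of $\Phi_1$, let $\Phi_1^+=\Phi_1\cap\Phi^+$, and set
\begin{align*}
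W_G(\s)&=\{w\in N_G(A)/M:{}^w\s\simeq\s\},\\
R_\s&=\{w\in W_G(\s):w\Phi_1^+\subset\Phi^+\}.
\end{align*}
Each $w\in W_G(\s)$ gives a normalized self-intertwining operator $R(w,\s)$
of $\Ind_P^G(\s)$, which we construct in \S3.

\begin{theorem}\label{main}
With the notation above, the following hold.
\begin{enumerate}
\item[(i)] There is a $2$-cocycle $\eta$ on $W_G(\s)$ such that
\[R(w_1w_2,\s)=\eta(w_1,w_2)R(w_1,\s)R(w_2,\s).\]
\item[(ii)] We have $W_G(\s)=W(\Phi_1)\rtimes R_\s$, and $R(w,\s)$ is
scalar exactly when $w\in W(\Phi_1)$.
\item[(iii)] The operators $R(w,\s)$, $w\in R_\s$, are a basis of the
commuting algebra of $\Ind_P^G(\s)$.
\end{enumerate}
The same statements hold with $M^0$ and $P^0$ in place of $M$ and $P$.
\end{theorem}

For abelian $G/G^0$, part (iii) is Theorem 1.4 of \cite{GH}, and its version
for $P^0$ is their Theorem 4.16. (We use the numbering of the arXiv
version.) Removing the commutativity hypothesis is one of the problems posed
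in their introduction. The parameterization of the constituents of
$\Ind_P^G(\s)$, and the disjointness theorem for representations induced
from the discrete series, follow as Corollaries \ref{param} and
\ref{disjoint}.

The proof in \cite{GH} has three stages. First, Bruhat theory is extended to
$G$ in order to prove the disjointness theorem. Next, the dimension of the
commuting algebra of $\Ind_{P^0}^G(\s_0)$ is computed from the results of
Gelbart and Knapp \cite{GK}, and a basis is found. Finally, that basis is
compressed to $\Ind_P^G(\s)$, and the dimension is computed again, using the
first stage and several groups of characters of $G/G^0$ and $M/M^0$.

We replace these stages by one observation. By Frobenius reciprocity, a
self-intertwining operator is the same as a $P$-map $\ell$ from
$\Ind_P^G(\s)$ to $\delta_P^{1/2}\s$. If we regard $\ell$ only as a
$P^0$-map, the connected theory gives a \emph{unique} expansion
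$\ell=\sum t_w\lambda_w$. Here $\lambda_w$ is a standard intertwining
operator followed by evaluation at $1$, and $t_w$ is an $M^0$-map from
${}^w\s$ to $\s$. Since $M$ centralizes $A$, every $\lambda_w$ is a $P$-map.
Uniqueness then forces every $t_w$ to be an $M$-map, and Schur's lemma gives
(iii).

The results from harmonic analysis that we quote concern connected groups
only. They are stated in \S2, and all of them are also used in \cite{GH}.
No result of \cite{GH} is assumed, but the operators are theirs, as is the
idea of constructing them one coset of $G^0$ at a time. Viewing $M$-maps as
the $M/M^0$-invariants among $M^0$-maps is a standard device of Clifford
theory. In a similar spirit, Cheng and Kaletha \cite{CK} compare duality
functors on non-connected groups by constructing an isomorphism on the
identity component and then proving that it is equivariant.

In \S2 we fix notation and recall the connected theory. The operators are
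constructed in \S3, and Theorem \ref{main} and its corollaries are proved in
\S4. Two examples are given in \S5.

\section{Basic Definitions}

From now on $M$ denotes either $C_G(A)$ or $M^0$, so that both cases of
Theorem \ref{main} are treated together. In either case $M$ centralizes $A$,
$M\cap G^0=M^0$, and $N_G(M)=N_G(A)$. The group $W=N_G(A)/M$ is finite and
contains $W^0=N_{G^0}(A)/M^0$ as a normal subgroup.

Since $M$ preserves each root space of $A$, it normalizes the unipotent
radical $N_Q$ of every parabolic subgroup $Q^0=M^0N_Q$ of $G^0$ with Levi
component $M^0$. Let $\calP$ be the set of the resulting groups $Q=MN_Q$. It
is stable under conjugation by $N_G(A)$. For $m\in M$, let $\delta_Q(m)$ be
the absolute value of the determinant of $\Ad(m)$ on the Lie algebra of
$N_Q$.

All representations are smooth, and we write ${}^x\s(m)=\s(x^{-1}mx)$. A
discrete series representation $(\s,V)$ of $M$ is an irreducible unitary
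representation whose matrix coefficients are square-integrable modulo $A$.
If $(\s_0,V_0)$ is an irreducible $M^0$-subrepresentation, Clifford's
theorem gives a finite decomposition
\begin{equation}\label{cliff}
V=\bigoplus_j\s(m_j)V_0,\qquad m_j\in M .
\end{equation}
The representation $\tau_j\simeq{}^{m_j}\s_0$ of $M^0$ on the $j$th summand
is in the discrete series, because its coefficients are restrictions of
coefficients of $\s$.

We realize $\Ind_Q^G(\s)$ by left translations on the space $\calH_Q(\s)$ of
smooth functions $f:G\to V$ satisfying
\[
f(xmn)=\delta_Q^{-1/2}(m)\s(m)^{-1}f(x),\qquad m\in M,\ n\in N_Q .
\]
For a representation $\tau$ of $M^0$, define $\calH_{Q^0}(\tau)$ in the same
way with $m\in M^0$. Its elements are still functions on $G$. It is the
direct sum of the $G^0$-modules $\calH_{Q^0}(\tau;C)$ of functions supported
on the various cosets $C$ of $G^0$, and
$\calH_{Q^0}(\tau;G^0)=\Ind_{Q^0}^{G^0}(\tau)$.

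A linear map between representation spaces acts on functions through their
values. We write $\rho(x)f(g)=f(gx)$ for right translation. If $x\in C$,
then $\rho(x)$ gives an isomorphism
\begin{equation}\label{shift}
\calH_{P^0}(\tau;C)\simeq\Ind_{xP^0x^{-1}}^{G^0}({}^x\tau).
\end{equation}

Choose cosets $C_1,\dots,C_k$ of $G^0$ so that $G$ is the disjoint union of
the sets $C_iM$. Since $M\cap G^0=M^0$, a function on $C_i$ with the
transformation law for $P^0$ extends uniquely to a function on $C_iM$ with
the law for $P$. Restriction to the $C_i$ therefore gives an isomorphism of
$G^0$-modules
\begin{equation}\label{blocks}
\calH_P(\s)\simeq\bigoplus_{i,j}\calH_{P^0}(\tau_j;C_i).
\end{equation}
Frobenius reciprocity \cite[2.28]{BZ} says that, for any representation
$\Pi$ of $G$, composition with $f\mapsto f(1)$ is a bijection
\begin{equation}\label{frob}
\Hom_G(\Pi,\calH_P(\s))\simeq\Hom_P(\Pi,\delta_P^{1/2}\s),
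\end{equation}
where $N$ acts trivially on $V$. The same holds for $G^0$ and $P^0$.

We now recall the connected theory. Let $\tau$ be a discrete series
representation of $M^0$. For $\nu\in X^*(A)\otimes\bfC$, let $\chi_\nu$ be
the usual unramified character of $M^0$. For $Q,Q'\in\calP$ and
$f\in\Ind_{Q^0}^{G^0}(\tau\otimes\chi_\nu)$, put
\begin{equation}\label{int}
J^0(Q':Q:\tau:\nu)f(x)=\int_{\overline N_Q\cap N_{Q'}}f(x\bar n)\,d\bar n .
\end{equation}

\begin{theorem}[{\cite[IV.1]{W}, \cite[Theorem 2.1]{A1}}]\label{norm}
The integral \eqref{int} converges when $\operatorname{Re}\nu$ lies in a
suitable open cone, and it continues meromorphically in $\nu$. There are
scalar meromorphic functions $r(Q':Q:\tau:\nu)$ such that $r^{-1}J^0$ is
holomorphic at $\nu=0$. Its values $R^0(Q':Q:\tau)$ there satisfy
$R^0(Q:Q:\tau)=1$ and
\[R^0(Q'':Q':\tau)R^0(Q':Q:\tau)=R^0(Q'':Q:\tau).\]
\end{theorem}

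\begin{theorem}[Harish-Chandra; {\cite[Proposition III.4.1]{W}}]\label{hc}
For $i=1,2$, let $P_i^0=M_i^0N_i$ be a parabolic subgroup of $G^0$, and let
$\tau_i$ be a discrete series representation of $M_i^0$. If there is a
non-zero intertwining operator between the representations
$\Ind_{P_i^0}^{G^0}(\tau_i)$, then $gM_1^0g^{-1}=M_2^0$ and
${}^g\tau_1\simeq\tau_2$ for some $g\in G^0$.
\end{theorem}

Let $\Phi_1(\tau)$ be the set of reduced roots of $A$ whose rank one
Plancherel measure vanishes at $\tau$, and let
$\Phi_1^+(\tau)=\Phi_1(\tau)\cap\Phi^+$. Suppose that $y\in N_{G^0}(A)$
represents $w\in W^0$, and that $t:{}^y\tau\to\tau$ is an isomorphism. The
operator
\[R^0(w,\tau)=t\,\rho(y)R^0(y^{-1}Py:P:\tau)\]
on $\Ind_{P^0}^{G^0}(\tau)$ depends on the choices only through a non-zero
scalar.

\begin{theorem}[Harish-Chandra, Silberger; {\cite[5.5.3.2]{S2}, \cite{S1},
\cite[\S2]{A2}}]\label{ks}
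The set $\Phi_1(\tau)$ is a root system. Its Weyl group lies in $W^0$ and
fixes the class of $\tau$, and $R^0(w,\tau)$ is scalar for $w$ in this Weyl
group. The operators $R^0(w,\tau)$, for those $w\in W^0$ with
${}^w\tau\simeq\tau$ and $w\Phi_1^+(\tau)\subset\Phi^+$, are a basis of the
commuting algebra of $\Ind_{P^0}^{G^0}(\tau)$.
\end{theorem}

Conjugation by $y\in N_G(A)$ is an $F$-automorphism of $G^0$. By transport
of structure,
\begin{equation}\label{roots}
\Phi_1({}^y\tau)=y\,\Phi_1(\tau).
\end{equation}
Since $M$ fixes every root, all the constituents $\tau_j$ of $\s$ have the
same root system $\Phi_1(\tau_j)=\Phi_1$.

\section{Intertwining Operators}

Let $\tau$ be a finite direct sum of discrete series representations of
$M^0$. For $f\in\calH_{Q^0}(\tau\otimes\chi_\nu)$ and $x\in G$, let $f_x$ be
the function $g\mapsto f(xg)$ on $G^0$, and define
\[J(Q':Q:\tau:\nu)f(x)=\bigl(J^0(Q':Q:\tau:\nu)f_x\bigr)(1).\]
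This operator commutes with $G$. On each coset of $G^0$ it is a copy of
$J^0$, and in the region of convergence it is given by \eqref{int}.

Call a family of functions $f_\nu$ holomorphic if it is fixed by a single
open subgroup and $f_\nu(x)$ is holomorphic in $\nu$ for each $x$. On each
coset this is the usual notion from the compact picture. It is clearly
preserved by left and right translations, and we understand holomorphy of
operators accordingly.

For $y\in N_G(A)$, a change of variables in \eqref{int}, followed by
meromorphic continuation, gives
\begin{equation}\label{change}
\rho(y)J(Q':Q:\tau:\nu)
=c(y)\,J(yQ'y^{-1}:yQy^{-1}:{}^y\tau:y\nu)\,\rho(y),
\end{equation}
where the Jacobian $c(y)>0$ does not depend on $\nu$. On $M$, the functions
$c$ and $\delta_Q^{1/2}\delta_{Q'}^{-1/2}$ are positive characters. They
agree on the subgroup $M^0$ of finite index, so they are equal.

Now let $\s$ be a discrete series representation of $M$, and write $\s$ also
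for its restriction to $M^0$. As $M$ fixes $\nu$, the operators
\[\beta_Q(m)=\delta_Q^{1/2}(m)\,\s(m)\rho(m),\qquad m\in M,\]
act on $\calH_{Q^0}(\s\otimes\chi_\nu)$. For $\nu=0$ their common fixed
space is $\calH_Q(\s)$. By \eqref{change} and the value of $c(m)$,
\begin{equation}\label{comm}
\beta_{Q'}(m)J(Q':Q:\s:\nu)=J(Q':Q:\s:\nu)\beta_Q(m).
\end{equation}

\begin{lemma}\label{R}
The family $r(Q':Q:\s_0:\nu)^{-1}J(Q':Q:\s:\nu)$ is holomorphic at $\nu=0$.
Its value $R(Q':Q:\s)$ there is invertible and maps $\calH_Q(\s)$ onto
$\calH_{Q'}(\s)$. Moreover,
\[R(Q'':Q':\s)R(Q':Q:\s)=R(Q'':Q:\s).\]
\end{lemma}

\begin{proof}
On $V_0$-valued functions, the holomorphy, the product formula and the
identity $R(Q:Q:\s)=1$ follow from Theorem \ref{norm}, applied on each
coset. The operator $\beta_Q(m_j)$ carries these functions onto the
$\s(m_j)V_0$-valued functions. By \eqref{comm} and \eqref{cliff}, the three
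properties therefore hold on all of $\calH_{Q^0}(\s)$. Thus $R(Q':Q:\s)$ has
inverse $R(Q:Q':\s)$, and by \eqref{comm} both preserve the fixed vectors of
$M$.
\end{proof}

For $y\in N_G(A)$, define
\[T(y,\s)=\rho(y)R(y^{-1}Py:P:\s).\]
This operator is defined on $\calH_{P^0}(\s)$, and it restricts to an
isomorphism of $G$-modules from $\calH_P(\s)$ onto $\calH_P({}^y\s)$. The
case $M=M^0$ of the construction gives operators $T(y,\tau)$ for the
discrete series representations $\tau$ of $M^0$. The operator $T(y,\tau)$
maps $\calH_{P^0}(\tau;C)$ isomorphically onto
$\calH_{P^0}({}^y\tau;Cy^{-1})$. We write $\doteq$ for equality up to a
non-zero scalar.

\begin{lemma}\label{T}
Let $y,y_1,y_2\in N_G(A)$.
\begin{enumerate}
\item[(i)] $T(y_1,{}^{y_2}\s)\,T(y_2,\s)\doteq T(y_1y_2,\s)$.
\item[(ii)] If $t:\s\to\s'$ is an isomorphism, then
$T(y,\s')\,t\doteq t\,T(y,\s)$.
\item[(iii)] On $\calH_{P^0}(\tau_j)$ we have $T(y,\s)\doteq T(y,\tau_j)$.
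\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that two scalar multiples $a(\nu)K(\nu)$ and $b(\nu)K(\nu)$ of a
meromorphic family of operators are both holomorphic and non-zero at $0$.
Comparing a matrix coefficient of $aK$ that does not vanish at $0$ with the
same coefficient of $bK$, we see that $b/a$ is holomorphic at $0$. Hence the
two values at $0$ are proportional.

This proves (ii) and (iii), since in each case the two sides are
normalizations of the same family. Applied to \eqref{change}, it gives
\[\rho(y)R(Q':Q:\s)\doteq R(yQ'y^{-1}:yQy^{-1}:{}^y\s)\rho(y).\]
Take $y=y_2$, $Q=y_2^{-1}Py_2$ and $Q'=(y_1y_2)^{-1}Py_1y_2$. The left side
of (i) is then proportional to $\rho(y_1y_2)R(Q':Q:\s)R(Q:P:\s)$, which is
$T(y_1y_2,\s)$ by Lemma \ref{R}.
\end{proof}

On $\calH_P(\s)$ we have $T(ym,\s)\doteq\s(m)^{-1}T(y,\s)$ for $m\in M$. So
for any discrete series representation $\s'$ of $M$, the space of operators
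\begin{equation}\label{line}
\Hom_M({}^y\s,\s')\,T(y,\s)
\end{equation}
depends only on the image of $y$ in $W$. If $y$ represents $w\in W_G(\s)$,
choose an isomorphism $t:{}^y\s\to\s$ and set
\[R(w,\s)=t\,T(y,\s).\]
By Schur's lemma, $R(w,\s)$ is well defined up to a non-zero scalar. Up to
such a scalar it is the operator of \cite[\S\S4, 5]{GH}, which is formed
from the same integral and the same normalizing factors.

\section{$R$-groups for $\Ind_P^G(\s)$}

We first move Theorem \ref{ks} to an arbitrary coset of $G^0$.

\begin{lemma}\label{coset}
Let $\tau$ and $\tau'$ be discrete series representations of $M^0$, and let
$C$ be a coset of $G^0$. Let $Y$ be a set of representatives modulo $M^0$
for the elements $y\in N_G(A)\cap C$ with $y\Phi_1^+(\tau)\subset\Phi^+$.
Then every $G^0$-map $\calH_{P^0}(\tau;C)\to\calH_{P^0}(\tau';G^0)$ has a
unique expression
\[\sum_{y\in Y}t_y\,T(y,\tau),\qquad t_y\in\Hom_{M^0}({}^y\tau,\tau').\]
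\end{lemma}

\begin{proof}
Suppose that no $y\in N_G(A)\cap C$ satisfies ${}^y\tau\simeq\tau'$. Then
every $t_y$ is zero, and by \eqref{shift} and Theorem \ref{hc} there is no
non-zero $G^0$-map.

Otherwise choose such an element $y_0$. The Weyl group of $\Phi_1(\tau)$
fixes the class of $\tau$ and is transitive on positive systems. After
multiplying $y_0$ on the right by a representative of an element of this
group, we may assume that $y_0\Phi_1^+(\tau)\subset\Phi^+$. We may also
assume that $\tau'={}^{y_0}\tau$. Then $y_0\Phi_1^+(\tau)=\Phi_1^+(\tau')$
by \eqref{roots}. So the $y\in Y$ with ${}^y\tau\simeq\tau'$ are the
elements $zy_0$, where $z$ runs over representatives of the set indexing the
basis of Theorem \ref{ks} for $\tau'$. By Lemma \ref{T}(i),
\[T(zy_0,\tau)\doteq T(z,\tau')\,T(y_0,\tau).\]
Since $T(y_0,\tau)$ is an isomorphism from $\calH_{P^0}(\tau;C)$ onto
$\Ind_{P^0}^{G^0}(\tau')$, the assertion follows from Theorem \ref{ks}.
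\end{proof}

For $y\in N_G(A)$ and $f\in\calH_P(\s)$, put
\[\lambda_y(f)=\bigl(T(y,\s)f\bigr)(1).\]
This depends only on the restriction of $f$ to $yG^0$. Because $T(y,\s)$ is
a $G$-isomorphism onto $\calH_P({}^y\s)$, the map $\lambda_y$ is a
surjective $P$-map from $\calH_P(\s)$ to $\delta_P^{1/2}\,{}^y\s$. Let
\[W^+=\{w\in W:w\Phi_1^+\subset\Phi^+\}.\]

\begin{theorem}\label{hom}
Let $\s$ and $\s'$ be discrete series representations of $M$, and choose a
representative $y_w$ for each $w\in W^+$. Then every $G$-map
$\calH_P(\s)\to\calH_P(\s')$ has a unique expression
\[\sum_{w\in W^+}t_w\,T(y_w,\s),\qquad t_w\in\Hom_M({}^{y_w}\s,\s').\]
\end{theorem}

\begin{proof}
By \eqref{line} the choice of representatives does not matter. Each $w\in W$
has a representative in exactly one of the cosets $C_i$, and this
representative is unique modulo $M^0$. We take $y_w$ to be of this kind.

We claim that every $P^0$-map $\ell:\calH_P(\s)\to\delta_P^{1/2}\s'$ has a
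unique expression
\begin{equation}\label{expand}
\ell=\sum_{w\in W^+}t_w\lambda_{y_w},\qquad
t_w\in\Hom_{M^0}({}^{y_w}\s,\s').
\end{equation}
Decompose the source of $\ell$ by \eqref{blocks}, and decompose $\s'$ into
irreducible representations $\tau_l'$ of $M^0$. The block of the sum in
\eqref{expand} from $\calH_{P^0}(\tau_j;C_i)$ to $\tau'_l$ involves only
those $y_w$ that lie in $C_i$, and only the blocks of the corresponding
$t_w$ from ${}^{y_w}\tau_j$ to $\tau'_l$. Thus the claim can be checked
separately for each $(i,j,l)$. Since $\Phi_1(\tau_j)=\Phi_1$, it follows
from Lemma \ref{coset}, Lemma \ref{T}(iii) and Frobenius reciprocity for
$G^0$.

Now suppose that $\ell$ is a $P$-map. Write $\pi$ for the action of $G$ on
$\calH_P(\s)$. Each $\lambda_{y_w}$ is a $P$-map, so for $m\in M$ we have
\[
\ell=\delta_P^{1/2}(m)\,\s'(m)\,\ell\,\pi(m)^{-1}
=\sum_{w\in W^+}\bigl(\s'(m)\,t_w\,{}^{y_w}\s(m)^{-1}\bigr)\lambda_{y_w}.
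\]
The new coefficients are again $M^0$-maps, as $M^0$ is normal in $M$. By the
uniqueness in \eqref{expand} they equal the $t_w$. Hence every $t_w$ is an
$M$-map, and the theorem follows from \eqref{frob}.
\end{proof}

\begin{lemma}\label{scalar}
If $w\in W(\Phi_1)$, then $w\in W_G(\s)$ and $R(w,\s)$ is scalar.
\end{lemma}

\begin{proof}
Let $y\in G^0$ represent $w$. By Theorem \ref{ks} and Lemma \ref{T}(iii),
there are isomorphisms $t_j:{}^y\tau_j\to\tau_j$ such that $t_jT(y,\s)$ is
the identity on $\calH_{P^0}(\tau_j;G^0)$. Put $t=\bigoplus_j t_j$. Then
$t\lambda_y(f)=f(1)$ for all $f\in\calH_P(\s)$, since both sides depend only
on the restriction of $f$ to $G^0$. Both $\lambda_y$ and $f\mapsto f(1)$ are
$P$-maps, and $\lambda_y$ is surjective. So $t$ is an isomorphism of
$M$-modules from ${}^y\s$ to $\s$, and $t\,T(y,\s)=1$ by \eqref{frob}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
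Take $\s'=\s$ in Theorem \ref{hom}. By Schur's lemma,
$\Hom_M({}^{y_w}\s,\s)$ is one-dimensional if $w\in W_G(\s)$, and is zero
otherwise. Since $W^+\cap W_G(\s)=R_\s$, this proves (iii).

Write $R(w_i,\s)=t_iT(y_i,\s)$ for $i=1,2$. By Lemma \ref{T},
\[
R(w_1,\s)R(w_2,\s)\doteq t_1t_2\,T(y_1,{}^{y_2}\s)T(y_2,\s)
\doteq t_1t_2\,T(y_1y_2,\s)\doteq R(w_1w_2,\s).
\]
The proportionality factors form a cocycle by associativity. This proves
(i).

By \eqref{roots}, the group $W_G(\s)$ preserves $\Phi_1$. It therefore
normalizes $W(\Phi_1)$, which it contains by Lemma \ref{scalar}, and $R_\s$
is the stabilizer of $\Phi_1^+$ in $W_G(\s)$. As $W(\Phi_1)$ is simply
transitive on the positive systems of $\Phi_1$, we get
$W_G(\s)=W(\Phi_1)\rtimes R_\s$. If $w=uv$ with $u\in W(\Phi_1)$ and
$v\in R_\s$, then $R(w,\s)\doteq R(v,\s)$ by (i) and Lemma \ref{scalar}. By
(iii), this is scalar only when $v=1$. This proves (ii).
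\end{proof}

Following \cite[\S2]{A2}, choose a finite central extension
\[1\to Z_\s\to\tilde R_\s\to R_\s\to1\]
over which $\eta$ splits. Suitable multiples of the operators $R(w,\s)$ then
define an action of $\tilde R_\s$ on $\calH_P(\s)$, in which $Z_\s$ acts by
a character $\chi_\s^{-1}$.

\begin{corollary}\label{param}
There is a bijection $\xi\mapsto\pi_\xi$ from the irreducible
representations of $\tilde R_\s$ with $Z_\s$-character $\chi_\s$ onto the
irreducible constituents of $\Ind_P^G(\s)$, such that
\[\calH_P(\s)\simeq\bigoplus_\xi\xi^\vee\otimes\pi_\xi\]
as a representation of $\tilde R_\s\times G$.
\end{corollary}

\begin{proof}
By \eqref{blocks} and \eqref{shift}, $\calH_P(\s)$ is semisimple of finite
length over $G^0$. The same is true over $G$, since $G/G^0$ is finite.
Theorem \ref{main}(iii) identifies its commuting algebra with the quotient
of $\bfC[\tilde R_\s]$ by the relations $z=\chi_\s(z)^{-1}$, $z\in Z_\s$.
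The simple modules of this quotient are the $\xi^\vee$, so the double
centralizer theorem gives the result.
\end{proof}

\begin{corollary}\label{disjoint}
For $i=1,2$, let $P_i=M_iN_i$ be a cuspidal parabolic subgroup of $G$, and
let $\s_i$ be a discrete series representation of $M_i$. If the
representations $\Ind_{P_i}^G(\s_i)$ have a common constituent, then they
are equivalent, and the pairs $(M_i,\s_i)$ are conjugate in $G$.
\end{corollary}

\begin{proof}
By \eqref{blocks}, \eqref{shift} and Theorem \ref{hc}, the groups $M_i^0$
are conjugate in $G$. After conjugating we may assume that $M_1=M_2$, and by
Lemma \ref{R} that $P_1=P_2$. Theorem \ref{hom} gives $y\in N_G(A)$ with
${}^y\s_1\simeq\s_2$, and $T(y,\s_1)$ provides the equivalence.
\end{proof}

\section{Examples}

\begin{example}
Let $G=SL_2(F)^k\rtimes S_k$, whose component group is non-abelian for
$k\ge3$. Let $P^0$ be the product of the upper triangular Borel subgroups.
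Then $M=A$ is the diagonal torus and $W=\{\pm1\}^k\rtimes S_k$. Take
$\s=\chi^{\otimes k}$ with $\chi^2=1$, so that $W_G(\s)=W$. If $\chi$ is
trivial, then $\Phi_1$ contains every root and $R_\s=S_k$. If $\chi$ has
order two, then $\Phi_1$ is empty and $R_\s=W$. The commuting algebras have
dimensions $k!$ and $2^kk!$ respectively.
\end{example}

\begin{example}
Take $k=2$ and $\chi$ of order two, but replace $M$ by $A\rtimes S_2$, which
does not centralize $A$. Goldberg and Herb \cite[Example 6.10]{GH} show that
an extension of $\chi\otimes\chi$ induces to a representation whose
commuting algebra has dimension $3$. This is not the order of a subgroup of
any of the Weyl groups involved. The proof of Theorem \ref{hom} shows what
goes wrong. If $y$ is the reflection in one factor, the transposition does
not normalize $y^{-1}P^0y$. It interchanges the terms of \eqref{expand}
belonging to the two reflections, instead of preserving each of them.
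\end{example}

\end{document}
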